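\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar u}
\newcommand{\ba}{\bar\alpha}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Periodic solutions of three state-dependent delay equations without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic solutions of state-dependent delay differential equations (SDDEs) are hard to obtain at prescribed parameter values. Van den Berg, Breden, Cadiot, Church and Lessard recently obtained them by computer-assisted proofs for a forced equation, an autonomous equation with two delays, and a gene regulatory model with threshold delay. We prove the three existence statements by hand, on parameter ranges that contain their values. The forced equation needs only Schauder's theorem. For each autonomous equation we exclude two resonances between the period and the delay, and a winding number then forces a periodic solution between them. The topological step is proved in full, using Stokes' theorem. We do not recover the numerical error bounds that accompany the computer-assisted results.
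\end{abstract}

\begin{center}
{\bf\small Keywords:} {\small State-dependent delay equations, periodic orbits, threshold delay,\\ global Hopf bifurcation, winding number}
\end{center}

\section{Introduction}

In a state-dependent delay differential equation (SDDE), the unknown is evaluated at an earlier time that is itself a function of the unknown. The resulting compositions lose a derivative each time they are differentiated, which makes arguments of Newton type delicate. Van den Berg, Breden, Cadiot, Church and Lessard \cite{BBCCL} nevertheless carried out such an argument for three equations. They combined a Newton--Kantorovich theorem in $C^1$ with validated Fourier transforms and interval bounds on operator norms, at Fourier truncation orders $660$, $800$ and $1000$.

We study the same three equations. The first is the forced equation
\begin{equation}\label{eq:forced}
u'(t)=-u(t)-\eps_1u(t-1-\eps_2u(t))+\cos t+\sin t,
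\end{equation}
treated in \cite{BBCCL} for $\eps_1=0.5$ and $\eps_2=2$. The second, which comes from \cite{HDMU,CHK}, is
\begin{equation}\label{eq:two}
\begin{gathered}
u'(t)=-\gamma u(t)-\kappa_1u(t-a_1-u(t))-\kappa_2u(t-a_2-u(t)),\\
\gamma=4.75,\quad a_1=1.3,\quad a_2=6,\quad \kappa_2=3,
\end{gathered}
\end{equation}
treated in \cite{BBCCL} for $\kappa_1=3.4$. The third is the threshold model of \cite{GHMWW} with constant production,
\begin{equation}\label{eq:threshold}
\begin{gathered}
w'(t)=be^{-\mu\tau(t)}\frac{v(w(t))}{v(w(t-\tau(t)))}-\gamma w(t),\qquad
\int_{t-\tau(t)}^t v(w(s))\,ds=a,\\
a=b=3,\quad \mu=0.3,\quad\gamma=0.13,\quad v(w)=0.2+\frac{0.3}{1+w^m},
\end{gathered}
\end{equation}
treated in \cite{BBCCL} for $m=56$.

We obtain a nonconstant $C^\infty$ periodic solution of \eqref{eq:forced} whenever $|\eps_1|<1$ (Theorem~\ref{th:forced}), of \eqref{eq:two} for $3.4\le\kappa_1\le4.4$ (Theorem~\ref{th:two}), and of \eqref{eq:threshold} for $50\le m\le70$ (Theorem~\ref{th:threshold}). No result of \cite{BBCCL} is used. Beyond calculus and winding numbers, we rely only on the theorems of Arzel\`a--Ascoli, Schauder, Fej\'er and Stokes.

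\begin{remark}\label{rem:scope}
Our results fall short of the full statements in \cite{BBCCL}. Those also place each solution, and its rescaled period when this is unknown, within a given distance of a stored numerical approximation. The distances are $2.06\times10^{-7}$, $9.7\times10^{-11}$ and $2\times10^{-9}$. Such bounds require a computation with the stored coefficients, and we do not prove them. Nor do we show that our solutions are the ones enclosed in \cite{BBCCL}. For \eqref{eq:forced}, Proposition~\ref{prop:enclosure} gives a simpler test for bounds of this kind.
\end{remark}

Topological methods have a long history in this subject; see \cite{MNP} for slowly oscillating solutions of SDDEs and \cite{AE} for non-autonomous equations. Our treatment of \eqref{eq:two} and \eqref{eq:threshold} belongs to global Hopf bifurcation theory, which goes back to Fuller \cite{Fuller} and Alexander and Yorke \cite{AY}. Chow and Mallet-Paret \cite{CM} and Nussbaum \cite{Nussbaum} brought it to delay equations. We take from them the strategy of confining a branch by excluding periods commensurate with the delay; see also \cite{NP}. The closest work on SDDEs is that of Hu and Wu \cite{HW}, the period estimates of Hu, Wu and Zou \cite{HWZ}, and the theory of Balanov, Hu and Krawcewicz \cite{BHK} for threshold delays.

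The work specific to each equation lies in excluding the periods. For \eqref{eq:two}, if $a_2$ is a period, then the last term acts as a damping, and a maximum principle forces $u=0$. This rules out the periods $2$ and $3$. For \eqref{eq:threshold}, the function $w$ depends linearly on $e^{-\mu\tau}$, and we show that the period can be neither the mean delay nor twice the mean delay. We have not found these two arguments (Lemmas~\ref{lem:exclude two} and~\ref{lem:exclude threshold}) in the literature.

Section~\ref{sec:forced} deals with \eqref{eq:forced}. Section~\ref{sec:two} proves the topological principle and applies it to \eqref{eq:two}. Section~\ref{sec:threshold} applies it to \eqref{eq:threshold}.

\section{The periodically forced equation}\label{sec:forced}

Let $C_{per}$ be the space of real continuous $2\pi$-periodic functions. We write $\|f\|$ for the supremum norm and $\av f$ for the mean of a periodic function $f$. For $\beta>0$, let
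\[
(K_\beta f)(t)=\beta\int_0^\infty e^{-\beta s}f(t-s)\,ds,
\]
which is the periodic solution of $y'=\beta(f-y)$. The operator $K_\beta$ is positive, fixes constants, has norm $1$, and multiplies $e^{int}$ by $\beta/(\beta+in)$.

Composition is continuous in the supremum norm. Indeed, if $f_k\to f$ in $C_{per}$ and $\alpha_k-\alpha\to0$ uniformly, then $f_k\circ\alpha_k\to f\circ\alpha$ uniformly, because $f$ is uniformly continuous. Moreover, every $C^1$ periodic solution of our equations (with $w>0$ in \eqref{eq:threshold}) is $C^\infty$, since the right-hand side is $C^k$ whenever the solution is.

\subsection{Proof of existence}

\begin{theorem}\label{th:forced}
If $|\eps_1|<1$ and $\eps_2\in\R$, then \eqref{eq:forced} has a nonconstant $C^\infty$ solution of period $2\pi$.
\end{theorem}

\begin{proof}
Let $\rho=1/(1-|\eps_1|)$. The continuous map
\[
u\mapsto \sin-\,\eps_1K_1\big[u(\cdot-1-\eps_2u)\big]
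\]
sends the ball $\|u\|\le\rho$ of $C_{per}$ into itself, and its values there have derivatives bounded by $1+2\rho$. By the theorems of Arzel\`a--Ascoli and Schauder it has a fixed point, which solves \eqref{eq:forced}. The forcing prevents it from being constant.
\end{proof}

\subsection{A test for error bounds}

The same argument can be centered at an approximate solution.

\begin{proposition}\label{prop:enclosure}
Let $\eps_1=0.5$, $\eps_2=2$, and let $\bu\in C_{per}$ be of class $C^2$. Put
\[
\ba(t)=t-1-2\bu(t),\qquad \varrho=\bu'+\bu+\tfrac12\bu(\ba)-\cos-\sin,\qquad
\mathcal Ly=y'+(1-\bu'(\ba))y.
\]
Assume that $\av{\bu'(\ba)}<1$, so that $\mathcal L$ has a positive inverse on $C_{per}$, of norm $\Gamma=\|\mathcal L^{-1}1\|$. If $r>0$ satisfies
\[
\|\mathcal L^{-1}\varrho\|+\Gamma\big(\tfrac12r+\|\bu''\|r^2\big)\le r,
\]
then \eqref{eq:forced} has a solution $u\in C_{per}$ with $\|u-\bu\|\le r$ and $\|u'-\bu'\|\le\|\varrho\|+(\frac32+\|\bu'\|)r$.
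\end{proposition}

\begin{proof}
The function $\bu+h$ is a solution exactly when
\[
\mathcal Lh=-\varrho-\tfrac12h(\ba-2h)-\tfrac12\big[\bu(\ba-2h)-\bu(\ba)+2h\bu'(\ba)\big].
\]
The bracket is at most $2\|\bu''\|h^2$ in modulus. Applying $\mathcal L^{-1}$ to the right-hand side therefore defines a continuous map of the ball $\|h\|\le r$ into a compact subset of itself, and Schauder's theorem applies. To bound $h'$, cancel $h\bu'(\ba)$ from both sides and use the mean value theorem.
\end{proof}

This test involves only a scalar linear ordinary differential equation. We have not run it on the coefficients of \cite{BBCCL}, and it is not used below.

\section{The autonomous equation with two delays}\label{sec:two}

An autonomous equation has an equilibrium, so Schauder's theorem may return a constant. We need a principle that yields a nonconstant solution.

\subsection{A topological approach}

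Let $Qf=f-\av f$, and let $X$ be the space of functions in $C_{per}$ with mean zero. The following is a form of the global Hopf bifurcation theorem; compare \cite{AY,CM} and the equivariant treatment of Ize \cite{Ize}.

\begin{theorem}\label{th:principle}
Let $R\subset\R^2$ be a compact rectangle, and let $\Phi:R\times X\to X$ satisfy the following conditions.
\begin{itemize}
\item[\rm(H1)] $\Phi$ is continuous and maps bounded sets to relatively compact sets, and each $\Phi(p,\cdot)$ commutes with the translations $x\mapsto x(\cdot+\theta)$.
\item[\rm(H2)] $\Phi(p,x)=M(p)x+O(\|x\|^2)$ as $x\to0$, uniformly in $p$, where $M(p)$ is a bounded linear operator that multiplies $e^{in\theta}$ by a number $M_n(p)$.
\item[\rm(H3)] For each $n\ge1$ the loop $M_n|_{\partial R}$ avoids $1$. Its winding number about $1$ is nonzero for $n=1$ and zero for $n\ge2$.
\item[\rm(H4)] The solutions $(p,x)\in R\times X$ of $x=\Phi(p,x)$ form a bounded set.
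\end{itemize}
Then $x=\Phi(p,x)$ for some $p\in\partial R$ and some $x\ne0$.
\end{theorem}

We begin in finite dimensions. Let $D$ be a closed disc and let $S$ be the unit sphere of $\C^N$. The circle acts on $\C^N$ by $(z_n)\mapsto(e^{in\theta}z_n)$, and trivially on $D$. The next proof adapts Whitehead's integral for the Hopf invariant \cite{Whitehead} and the transgression forms of Chern--Weil theory.

\begin{lemma}\label{lem:stokes}
Let $G:D\times S\to\C^N\setminus\{0\}$ be continuous and equivariant, with
\[
G(q,z)=(\ell_1(q)z_1,\dots,\ell_N(q)z_N)\qquad\text{for }q\in\partial D.
\]
If the loops $\ell_2,\dots,\ell_N$ have winding number zero about $0$, then so does $\ell_1$.
\end{lemma}

\begin{proof}
Let $\nu$ be the winding number of $\ell_1$, and let $\varphi$ be the angle on $\partial D$. Enlarge $D$ by a collar, along which the loops are deformed in $\C\setminus\{0\}$ to $e^{i\nu\varphi},1,\dots,1$ and then kept fixed. Approximate $G$ uniformly by a smooth map without changing it near the boundary, average over the circle to restore equivariance, and divide by the norm. We may thus assume that $G$ is a smooth equivariant map into $S$, equal to $(e^{i\nu\varphi}z_1,z_2,\dots,z_N)$ on $\partial D\times S$.

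Let $\xi$ be the vector field that generates the action. It vanishes nowhere on $S$ or on $D\times S$. On $S$, set
\[
\alpha=\sum_n\operatorname{Im}(\bar z_n\,dz_n),\qquad h=\sum_n n|z_n|^2,\qquad \eta=\alpha/h.
\]
The form $\eta$ is invariant and $\eta(\xi)=1$, so $\iota_\xi d\eta=0$ by Cartan's formula. Also $(d\eta)^N=0$, because $\dim S=2N-1$. These three identities pass to the pullbacks $\eta_0$ and $\eta_1$ of $\eta$ under the projection $D\times S\to S$ and under $G$. Define
\[
\Sigma=\sum_{j=0}^{N-1}(d\eta_0)^j\wedge(d\eta_1)^{N-1-j},\qquad
\Theta=\eta_0\wedge\eta_1\wedge\Sigma.
\]
Then
\[
\iota_\xi d\Theta=(d\eta_0-d\eta_1)\wedge\Sigma=(d\eta_0)^N-(d\eta_1)^N=0.
\]
Since $d\Theta$ has top degree and $\xi\ne0$, we get $d\Theta=0$. By Stokes' theorem, $\int_{\partial D\times S}\Theta=0$.

On $\partial D\times S$ we have $\eta_1=\eta_0+\nu h^{-1}|z_1|^2d\varphi$, and hence
\[
\Theta=-N\nu\,h^{-N-1}|z_1|^2\,d\varphi\wedge\alpha\wedge(d\alpha)^{N-1}.
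\]
As $\alpha\wedge(d\alpha)^{N-1}$ is a nonzero constant multiple of the volume form of $S$, the integral vanishes only if $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:principle}]
Suppose the conclusion fails, and fix $\rho$ larger than the norm of every fixed point. For $p\in R$ and $\|x\|=\rho$, put
\[
\Psi(s,p,x)=s^{-1}\Phi(p,sx)\quad(0<s\le1),\qquad \Psi(0,p,x)=M(p)x.
\]
By (H2), $\Psi(s,\cdot,\cdot)\to\Psi(0,\cdot,\cdot)$ uniformly as $s\to0$. Together with (H1), this shows that $\Psi$ is continuous and has relatively compact range.

The set $D=(\{1\}\times R)\cup([0,1]\times\partial R)$ is a topological disc with boundary $\{0\}\times\partial R$. For $q=(s,p)\in D$ we have $x\ne\Psi(q,x)$. This follows from the choice of $\rho$ if $s=1$, from our supposition if $0<s<1$, and from (H3) if $s=0$. By compactness there is $\eps>0$ with
\[
\|x-\Psi(q,x)\|\ge2\eps\qquad(q\in D,\ \|x\|=\rho).
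\]

The Fej\'er operators $F_N$ have norm at most $1$ and converge strongly to the identity. Hence we can choose $N\ge1$ with $\|F_Ny-y\|<\eps$ on the range of $\Psi$. Identify $z\in\C^N$ with the function $\operatorname{Re}\sum_{n=1}^Nz_ne^{in\theta}$, so that translations become the circle action above. The map
\[
G(q,z)=z-\frac{\|z\|}{\rho}F_N\Psi\Big(q,\frac{\rho z}{\|z\|}\Big)
\]
is continuous, equivariant and nowhere zero on $D\times S$. Over $\partial D$ it is diagonal, with entries $\ell_n=1-(1-\frac n{N+1})M_n$. Taking $x=\rho\cos n\theta$ in the two inequalities above gives $|\ell_n-(1-M_n)|<\eps/\rho<|1-M_n|$. So $\ell_n$ and $1-M_n$ have the same winding number about $0$, and Lemma~\ref{lem:stokes} contradicts (H3).
\end{proof}

\subsection{The fixed point problem}

Consider \eqref{eq:two} with $3.4\le\kappa_1\le4.4$, and put $\kappa=\kappa_1+\kappa_2$. For a function $u$, write $g(t)=\kappa_1u(t-a_1)+\kappa_2u(t-a_2)$. Then \eqref{eq:two} is the case $\lambda=1$ of
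\begin{equation}\label{eq:homotopy}
u'(t)+\gamma u(t)+\lambda g(t-u(t))=0.
\end{equation}
We take the derivative of $u$ as the unknown. Let $R=[0,1]\times[2\pi/3,\pi]$. Given $p=(\lambda,\omega)\in R$ and $x\in X$, let $u$ be the function of period $T=2\pi/\omega\in[2,3]$ with
\begin{equation}\label{eq:mean}
u'(t)=x(\omega t),\qquad \av u=\frac{\av{x^2}}{\gamma+\lambda\kappa},
\end{equation}
and define $\Phi(p,x)\in X$ by
\[
\Phi(p,x)(\omega t)=-Q\big[\gamma u+\lambda g(\cdot-u)\big](t).
\]
The choice of $\av u$ comes from the identity
\begin{equation}\label{eq:substitution}
\av{f(\cdot-u)(1-u')}=\av f.
\end{equation}
It holds whenever $f$ is continuous, $u$ is $C^1$, and they have a common period, as the substitution $s=t-u(t)$ shows.

\begin{lemma}\label{lem:setup two}
If $x=\Phi(p,x)$, then $u$ solves \eqref{eq:homotopy}. Moreover, $\Phi$ satisfies {\rm(H1)} and {\rm(H2)}, with
\[
1-M_n(p)=\frac{\Delta_\lambda(n\omega)}{in\omega},\qquad
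\Delta_\lambda(\Omega)=i\Omega+\gamma+\lambda\big(\kappa_1e^{-1.3i\Omega}+3e^{-6i\Omega}\big).
\]
\end{lemma}

\begin{proof}
At a fixed point, the left-hand side of \eqref{eq:homotopy} is a constant. Multiply it by $1-u'$ and take the mean. By \eqref{eq:substitution} the constant equals $-\av{x^2}+(\gamma+\lambda\kappa)\av u$, which is zero by \eqref{eq:mean}.

The map $\Phi$ is continuous and commutes with translations. It sends bounded sets to sets bounded in $C^1$, which gives (H1). Next,
\[
|g(t-u(t))-g(t)|\le\kappa\|x\|\|u\|=O(\|x\|^2).
\]
Thus (H2) holds with $(M(p)x)(\omega t)=-Q[\gamma u+\lambda g](t)$, which is linear in $x$ because $Q$ removes $\av u$. Its action on $e^{in\theta}$ gives the stated formula.
\end{proof}

\subsection{A priori bounds and excluded periods}

The inequality $u'<1$ below says that the delayed arguments increase. This property was observed in \cite{HDMU}.

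\begin{lemma}\label{lem:exclude two}
Let $0\le\lambda\le1$, and let $u$ solve \eqref{eq:homotopy} with period $T\in[2,3]$. Then $u'<1$, $u$ has a zero, and $\|u\|\le3$. In particular {\rm(H4)} holds. If $\lambda=0$ or $T\in\{2,3\}$, then $u=0$.
\end{lemma}

\begin{proof}
Differentiation gives $u''=-\gamma u'-\lambda g'(\cdot-u)(1-u')$. So $u''=-\gamma<0$ wherever $u'=1$. A periodic function cannot meet a level only in downward crossings. Hence $u'$ never equals $1$, and $u'<1$ because $\av{u'}=0$.

If $u$ had no zero, \eqref{eq:homotopy} would make it strictly monotone. Therefore each $t$ lies between two zeros $t_-$ and $t_+=t_-+T$, and $u'<1$ gives $t-t_+\le u(t)\le t-t_-$. Thus $\|u\|\le3$ and $\|u'\|\le3(\gamma+\kappa)$, which proves (H4).

If $\lambda=0$, then $u'=-\gamma u$, so $u=0$. If $T\in\{2,3\}$, then $a_2=6$ is a period. Let $|u|$ be maximal at $t_0$. By the mean value theorem there is $\zeta$ with
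\[
u(t_0-a_2-u(t_0))=u(t_0-u(t_0))=(1-u'(\zeta))\,u(t_0).
\]
Since $u'(t_0)=0$ and $u'(\zeta)<1$, equation \eqref{eq:homotopy} at $t_0$ yields
\[
\gamma\|u\|\le\big(\gamma+\lambda\kappa_2(1-u'(\zeta))\big)|u(t_0)|\le\kappa_1\|u\|.
\]
As $\kappa_1<\gamma$, we conclude that $u=0$.
\end{proof}

\subsection{Computation of the winding numbers}

\begin{lemma}\label{lem:winding two}
Condition {\rm(H3)} holds.
\end{lemma}

\begin{proof}
The factor $in\omega$ does not wind, so it suffices to study $\Delta_\lambda(n\omega)$.

Let $n\ge2$, so that $\Omega=n\omega\ge4\pi/3$. If $\Omega\le2\pi$, then $\cos1.3\Omega\ge-\sin(\pi/10)>-1/3$, and $\operatorname{Re}\Delta_\lambda\ge4.75-4.4/3-3>0$. If $\Omega\ge2\pi$, then $|i\Omega+\gamma|>|6i+4.5|=7.5>\kappa$. Hence $\Delta_\lambda(n\omega)$ has no zero in $R$, and its winding number is zero.

Let $n=1$. The real part of $\Delta_\lambda(\omega)$ is positive if $\lambda=0$ or $\cos6\omega\ge0$. This covers all of $\partial R$ except the segment $\lambda=1$, $3\pi/4<\omega<11\pi/12$. On that segment $\cos1.3\omega$ and $\cos6\omega$ are negative, so
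\[
B(\omega)=\operatorname{Im}\Delta_1(\omega)=\omega-\kappa_1\sin1.3\omega-3\sin6\omega
\]
is strictly increasing. We have
\begin{align*}
B(7\pi/9)&=\frac{7\pi}9+\kappa_1\sin\frac\pi{90}-\frac{3\sqrt3}2
<\frac{74.4\,\pi}{90}-2.598<0,\\
B(5\pi/6)&=\frac{5\pi}6+\kappa_1\sin\frac\pi{12}>0.
\end{align*}
Between these two points, $\cos6\omega\le-1/2$ and $\cos1.3\omega\le-\cos(\pi/12)<-0.96$. There,
\[
\operatorname{Re}\Delta_1(\omega)<4.75-3.4\cdot0.96-1.5<0.
\]
The loop therefore avoids $0$ and crosses the negative real axis exactly once. Its winding number is $\pm1$.
\end{proof}

\subsection{Proof of existence}

\begin{theorem}\label{th:two}
For $3.4\le\kappa_1\le4.4$, equation \eqref{eq:two} has a nonconstant $C^\infty$ solution with a period $T\in(2,3)$. Both delays $a_j+u(t)$ are positive along it.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:setup two}--\ref{lem:winding two}, Theorem~\ref{th:principle} gives a fixed point $x\ne0$ with $(\lambda,\omega)\in\partial R$. Lemma~\ref{lem:exclude two} excludes three sides of $R$, leaving $\lambda=1$ and $2<T<3$. The corresponding $u$ is a nonconstant solution of \eqref{eq:two}.

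Suppose that $u$ reaches $-a_1$. At the first such time after a zero of $u$, we have $u'\le0$. But at that time \eqref{eq:two} gives $u'\ge(\gamma+\kappa_1)a_1-3\kappa_2>0$. Hence $u>-a_1>-a_2$.
\end{proof}

The orbit enclosed in \cite{BBCCL} for $\kappa_1=3.4$ has period about $2.578$, which lies in this interval.

\section{The gene regulatory model}\label{sec:threshold}

Consider \eqref{eq:threshold} with $50\le m\le70$. On $(0,\infty)$ the function $v$ is strictly decreasing, with values in $(0.2,0.5)$. Differentiating the threshold condition shows that the ratio of velocities in \eqref{eq:threshold} equals $1-\tau'$. The differential equation therefore reads
\begin{equation}\label{eq:linear}
\Big(\frac d{dt}+\gamma\Big)w=\frac b\mu\Big(\frac d{dt}+\mu\Big)e^{-\mu\tau},
\end{equation}
and can be solved explicitly for $w$. We accordingly take the delay as the unknown.

\subsection{The fixed point problem}

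We look for a delay of the form $\tau(t)=c+x(\sigma t/c)$ with $x\in X$. Its mean is $c$, and it has period $2\pi c/\sigma$. Given $\sigma\in[\pi,2\pi]$, $x\in X$ and $c\in[6,15]$, put
\begin{equation}\label{eq:W}
E=e^{-\mu(c+x)},\qquad \beta=\frac{\gamma c}\sigma,\qquad
W=\frac b\mu\Big(E+\frac{\mu-\gamma}\gamma K_\beta E\Big)>0,
\end{equation}
and define $\delta,\cT\in C_{per}$ by
\begin{equation}\label{eq:delta}
\frac c\sigma\int_{\theta-\delta(\theta)}^\theta v(W(s))\,ds=a,\qquad \cT=\frac c\sigma\,\delta.
\end{equation}
These functions depend continuously on $(\sigma,x,c)$, and $6<\cT<15$. By the implicit function theorem, $\delta$ is $C^1$ and
\begin{equation}\label{eq:delta prime}
1-\delta'(\theta)=\frac{v(W(\theta))}{v(W(\theta-\delta(\theta)))}\in(0.4,\,2.5).
\end{equation}

\begin{lemma}\label{lem:setup threshold}
For each $(\sigma,x)$ there is a unique $c\in(6,15)$ with $\av\cT=c$, or equivalently $\av\delta=\sigma$. With this choice of $c$, the map
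\[
\Phi(p,x)=\lambda Q\cT,\qquad p=(\lambda,\sigma)\in R=[0,1]\times[\pi,2\pi],
\]
satisfies {\rm(H1)} and {\rm(H4)}. If $x$ is a fixed point with $\lambda=1$, then $w(t)=W(\sigma t/c)$ and $\tau(t)=\cT(\sigma t/c)$ solve \eqref{eq:threshold}.
\end{lemma}

\begin{proof}
We have
\[
(K_\beta E)(\theta)=\frac\gamma\sigma\,ce^{-\mu c}\int_0^\infty e^{-\gamma cs/\sigma}e^{-\mu x(\theta-s)}\,ds,
\]
and $ce^{-\mu c}$ decreases for $c\ge6>1/\mu$. So, as $c$ grows, $W$ decreases and $v(W)$ increases. By \eqref{eq:delta}, $\delta$ then strictly decreases. Since $6<\cT<15$, we have $\delta>\sigma$ at $c=6$ and $\delta<\sigma$ at $c=15$. This gives a unique $c$, which depends continuously on $(\sigma,x)$ by uniqueness and the compactness of $[6,15]$.

The construction commutes with translations. By \eqref{eq:delta prime}, the whole range of $\Phi$ is bounded in $C^1$. Thus (H1) and (H4) hold.

At a fixed point with $\lambda=1$ we have $\cT=c+x$, so $E(\sigma t/c)=e^{-\mu\tau(t)}$. The function $y(t)=(K_\beta E)(\sigma t/c)$ satisfies $y'+\gamma y=\gamma e^{-\mu\tau}$. Hence \eqref{eq:W} gives \eqref{eq:linear}, while \eqref{eq:delta} is the threshold condition.
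\end{proof}

\subsection{Excluded periods}

\begin{lemma}\label{lem:exclude threshold}
If $x=\Phi(p,x)$, and $\lambda=0$ or $\sigma\in\{\pi,2\pi\}$, then $x=0$.
\end{lemma}

\begin{proof}
The case $\lambda=0$ is immediate, so let $\lambda>0$.

\textbf{Step 1: the two resonances.} Let $L=\int_0^{2\pi}v(W)$. For $l>0$, define $\delta_l$ by $\int_{\theta-\delta_l(\theta)}^\theta v(W)=l$. Then $\delta=\delta_{a\sigma/c}$, and $\av{\delta_l}$ is strictly increasing in $l$. By definition,
\begin{equation}\label{eq:involution}
\delta_L=2\pi,\qquad \delta_{L/2}(\theta)+\delta_{L/2}\big(\theta-\delta_{L/2}(\theta)\big)=2\pi.
\end{equation}
Multiplying the second identity by $1-\delta_{L/2}'$ and using \eqref{eq:substitution}, we find $\av{\delta_{L/2}}=\pi$. Now recall that $\av\delta=\sigma$. If $\sigma=2\pi$, then $\delta=\delta_L$ is constant and $x=0$. If $\sigma=\pi$, then $\delta=\delta_{L/2}$.

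\textbf{Step 2: the extrema of the delay.} Suppose that $\sigma=\pi$ and $x\ne0$. Let $\delta$ attain its maximum $d\in(0,2\pi)$ at $\theta_0$. By \eqref{eq:involution}, $\delta\ge2\pi-d$ everywhere, with equality at $\theta_1=\theta_0-d$. Since $\delta'(\theta_0)=0$ and $v$ is injective, \eqref{eq:delta prime} gives $W(\theta_0)=W(\theta_1)$.

The function $x$ is a positive multiple of $Q\delta$. So $E$ is minimal at $\theta_0$ and maximal at $\theta_1$. Put
\[
Z=K_\beta\Big[\frac{E-\min E}{\max E-\min E}\Big],\qquad J=Z(\theta_0)-Z(\theta_1).
\]
By \eqref{eq:W}, the equality $W(\theta_0)=W(\theta_1)$ means that $J=\gamma/(\mu-\gamma)=13/17$.

\textbf{Step 3: $Z$ cannot vary this much.} We have $-\beta Z\le Z'\le\beta(1-Z)$. Integrate the upper bound over $[\theta_1,\theta_0]$ and the lower bound over $[\theta_0,\theta_1+2\pi]$. This gives
\[
\frac J{1-e^{-\beta d}}\le1-Z(\theta_1),\qquad
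\frac J{1-e^{-\beta(2\pi-d)}}\le Z(\theta_0).
\]
Adding these and using the convexity of $s\mapsto1/(1-e^{-s})$ on $(0,\infty)$, we obtain
\[
\frac{2J}{1-e^{-\beta\pi}}\le1+J,\qquad\text{that is,}\qquad
e^{\beta\pi}\ge\frac{1+J}{1-J}=7.5.
\]
This is impossible, because $\beta\pi=\gamma c<0.13\cdot15<2$ and $e^2<7.4$.
\end{proof}

\subsection{Computation of the winding numbers}

An equilibrium $(w_*,\tau_*)$ is given by $w_*=(b/\gamma)e^{-\mu\tau_*}$, where $\tau_*$ is a fixed point of the decreasing function
\[
f(s)=\frac a{v\big((b/\gamma)e^{-\mu s}\big)}.
\]
At $s=10$ the argument of $v$ exceeds $1.1$. Since $1.1^m\ge1+0.1m\ge6$, we get $v<0.25$ and $f(10)>12$. At $s=11$ the argument is less than $1$, so $v>0.35$ and $f(11)<9$. Hence $\tau_*$ exists, is unique, and satisfies $10<\tau_*<11$.

From $-wv'(w)=m(v-0.2)(0.5-v)/0.3$ and $v(w_*)=3/\tau_*$, we find
\[
A:=-\frac{\gamma w_*v'(w_*)}{v(w_*)}=\gamma m\,\frac{(15-\tau_*)(\tau_*-6)}{9\tau_*}.
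\]
The last fraction decreases from $2/9$ to $20/99$ as $\tau_*$ runs over $[10,11]$. Thus $1.3<A<2.1$, and
\begin{equation}\label{eq:gain}
0.44<2A(\mu-\gamma)<0.72.
\end{equation}

\begin{lemma}\label{lem:linearization}
Condition {\rm(H2)} holds with $M_n(p)=\lambda\cM(n\sigma/\tau_*)$, where
\[
\cM(\Omega)=-A\,\frac{\mu+i\Omega}{\gamma+i\Omega}\,\frac{1-e^{-i\Omega\tau_*}}{i\Omega}.
\]
\end{lemma}

\begin{proof}
If $c>\tau_*+\|x\|$, then $W<w_*$ by \eqref{eq:W}. It follows that $\cT<\tau_*<c$, contrary to $\av\cT=c$. The case $c<\tau_*-\|x\|$ is excluded in the same way. So $|c-\tau_*|\le\|x\|$, and $h=c-\tau_*+x$ is $O(\|x\|)$. Here and below, all estimates are uniform in $\sigma$.

The map $\beta\mapsto K_\beta$ is locally Lipschitz in operator norm, and each $K_\beta$ fixes constants. With $\beta_*=\gamma\tau_*/\sigma$, formula \eqref{eq:W} therefore gives
\[
W-w_*=-\gamma w_*\Big(h+\frac{\mu-\gamma}\gamma K_{\beta_*}h\Big)+O(\|x\|^2).
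\]
Next, \eqref{eq:delta} can be written as
\[
v(w_*)\big(\cT(\theta)-\tau_*\big)=-\frac c\sigma\int_{\theta-\delta(\theta)}^\theta\big(v(W)-v(w_*)\big).
\]
This shows first that $\cT-\tau_*$ and $\delta-\sigma$ are $O(\|x\|)$, and then that
\[
\cT(\theta)-\tau_*=-\frac{v'(w_*)}{v(w_*)}\,\frac{\tau_*}\sigma\int_{\theta-\sigma}^\theta(W-w_*)+O(\|x\|^2).
\]
Insert the expansion of $W-w_*$ and apply $Q$, which removes the contribution of the constant $c-\tau_*$. The remaining linear operator multiplies $e^{in\theta}$ by $\cM(n\sigma/\tau_*)$.
\end{proof}

\begin{lemma}\label{lem:winding threshold}
Condition {\rm(H3)} holds.
\end{lemma}

\begin{proof}
For $\Omega>0$, put $\psi=\Omega\tau_*/2$ and write $(\mu+i\Omega)/(\gamma+i\Omega)=re^{-i\chi}$, with $r>0$ and $0<\chi<\pi/2$. Then
\begin{equation}\label{eq:polar}
\cM(\Omega)=-\frac{2Ar}\Omega\,\sin\psi\;e^{-i(\psi+\chi)},\qquad
r\sin\chi=\frac{(\mu-\gamma)\Omega}{\Omega^2+\gamma^2}.
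\end{equation}
If $\cM(\Omega)$ is real and nonzero, then $\psi+\chi=k\pi$ for an integer $k\ge1$, and \eqref{eq:polar} becomes
\[
\cM(\Omega)=\frac{2A(\mu-\gamma)}{\Omega^2+\gamma^2}.
\]
If $k=1$, then $\psi<\pi$, so $\Omega<2\pi/10$ and $\Omega^2+\gamma^2<0.42$. If $k\ge2$, then $\psi>3\pi/2$, so $\Omega>3\pi/11$ and $\Omega^2>0.72$. By \eqref{eq:gain}, $\cM(\Omega)>1$ in the first case and $\cM(\Omega)<1$ in the second.

For $n\ge2$ we have $\psi=n\sigma/2\ge\pi$, so only the second case occurs. Thus $M_n$ avoids the ray $[1,\infty)$, and its winding number about $1$ is zero.

For $n=1$ we have $\pi/2\le\psi\le\pi$, so only the first case occurs. The function $M_1$ vanishes exactly on the sides $\lambda=0$ and $\sigma=2\pi$ of $R$. Follow the other two sides from $(0,\pi)$ through $(1,\pi)$ to $(1,2\pi)$. By \eqref{eq:polar}, $\operatorname{Im}\cM$ has the sign of $\sin\psi\,\sin(\psi+\chi)$. This is positive at $\psi=\pi/2$ and negative for $\psi$ slightly less than $\pi$. So $M_1$ leaves $0$ into the upper half-plane and returns to $0$ from the lower one, meeting the real axis in between only to the right of $1$. Its winding number about $1$ is $\pm1$.
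\end{proof}

\subsection{Proof of existence}

\begin{theorem}\label{th:threshold}
For $50\le m\le70$, system \eqref{eq:threshold} has a $C^\infty$ periodic solution $(w,\tau)$ whose components are positive and nonconstant. It has a period $T$ with $\av\tau<T<2\av\tau$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:setup threshold}, \ref{lem:linearization} and~\ref{lem:winding threshold}, Theorem~\ref{th:principle} gives a fixed point $x\ne0$ with $(\lambda,\sigma)\in\partial R$. By Lemma~\ref{lem:exclude threshold}, $\lambda=1$ and $\pi<\sigma<2\pi$. Lemma~\ref{lem:setup threshold} then provides a positive solution of period $T=2\pi c/\sigma$, where $c=\av\tau$. The delay is nonconstant because $x\ne0$. By the threshold condition, $w$ is nonconstant too.
\end{proof}

\section{Conclusion and open questions}

For all three equations, the existence of smooth periodic solutions follows from estimates that can be checked by hand and that hold on intervals of parameters. The existence proofs linearize only at an equilibrium, where the linear part is diagonal in the Fourier basis. This is why they need no approximate orbit and no approximate inverse.

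For the same reason they give no precise information on the shape of the orbit, for which \cite{BBCCL} remains necessary (Remark~\ref{rem:scope}). We also leave open whether the periods in Theorems~\ref{th:two} and~\ref{th:threshold} are minimal, and whether each of the two ranges of periods contains only one orbit up to translation. For \eqref{eq:two}, such uniqueness would identify our solution with the one enclosed in \cite{BBCCL}.

\begin{thebibliography}{99}

\bibitem{BBCCL} J.~B. van den Berg, M.~Breden, M.~Cadiot, K.~E.~M. Church and J.-P. Lessard. Computer-assisted proofs of periodic solutions of state-dependent delay equations beyond perturbative regimes. arXiv:2610.36216, 2026.

\bibitem{HDMU} A.~R. Humphries, O.~A. DeMasi, F.~M.~G. Magpantay and F.~Upham. Dynamics of a delay differential equation with multiple state-dependent delays. \emph{Discrete Contin. Dyn. Syst.}, 32:2701--2727, 2012.

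\bibitem{CHK} R.~C. Calleja, A.~R. Humphries and B.~Krauskopf. Resonance phenomena in a scalar delay differential equation with two state-dependent delays. \emph{SIAM J. Appl. Dyn. Syst.}, 16:1474--1513, 2017.

\bibitem{GHMWW} T.~Gedeon, A.~R. Humphries, M.~C. Mackey, H.-O. Walther and Z.~Wang. Dynamics of a state-dependent delay-differential equation. \emph{Electron. J. Qual. Theory Differ. Equ.}, No.~37, 1--94, 2025.

\bibitem{MNP} J.~Mallet-Paret, R.~D. Nussbaum and P.~Paraskevopoulos. Periodic solutions for functional differential equations with multiple state-dependent time lags. \emph{Topol. Methods Nonlinear Anal.}, 3:101--162, 1994.

\bibitem{AE} E.~H. Ait Dads and K.~Ezzinbi. Boundedness and almost periodicity for some state-dependent delay differential equations. \emph{Electron. J. Differential Equations}, No.~67, 1--13, 2002.

\bibitem{Fuller} F.~B. Fuller. An index of fixed point type for periodic orbits. \emph{Amer. J. Math.}, 89:133--148, 1967.

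\bibitem{AY} J.~C. Alexander and J.~A. Yorke. Global bifurcations of periodic orbits. \emph{Amer. J. Math.}, 100:263--292, 1978.

\bibitem{CM} S.-N. Chow and J.~Mallet-Paret. The Fuller index and global Hopf bifurcation. \emph{J. Differential Equations}, 29:66--85, 1978.

\bibitem{Nussbaum} R.~D. Nussbaum. A Hopf global bifurcation theorem for retarded functional differential equations. \emph{Trans. Amer. Math. Soc.}, 238:139--164, 1978.

\bibitem{NP} R.~D. Nussbaum and A.~J.~B. Potter. Cyclic differential equations and period three solutions of differential-delay equations. \emph{J. Differential Equations}, 46:379--408, 1982.

\bibitem{HW} Q.~Hu and J.~Wu. Global Hopf bifurcation for differential equations with state-dependent delay. \emph{J. Differential Equations}, 248:2801--2840, 2010.

\bibitem{HWZ} Q.~Hu, J.~Wu and X.~Zou. Estimates of periods and global continua of periodic solutions for state-dependent delay equations. \emph{SIAM J. Math. Anal.}, 44:2401--2427, 2012.

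\bibitem{BHK} Z.~Balanov, Q.~Hu and W.~Krawcewicz. Global Hopf bifurcation of differential equations with threshold type state-dependent delay. \emph{J. Differential Equations}, 257:2622--2670, 2014.

\bibitem{Ize} J.~Ize. Obstruction theory and multiparameter Hopf bifurcation. \emph{Trans. Amer. Math. Soc.}, 289:757--792, 1985.

\bibitem{Whitehead} J.~H.~C. Whitehead. An expression of Hopf's invariant as an integral. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:117--123, 1947.

\end{thebibliography}

\end{document}
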